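\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[margin=1in]{geometry}
\floatstyle{ruled}
\newfloat{algo}{tbp}{lop}
\floatname{algo}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hop}{\mathrm{hop}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{Graph Clustering with Nearly Optimal Distance Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every scale $R$ and every $1\le\sigma\le\log n$, an $n$-vertex graph can be partitioned into clusters of strong diameter at most $\sigma R$ so that, after contracting the clusters, vertices at distance at most $R$ are at most $(\log n)^{o(1)}\sqrt{(\log n)/\sigma}$ hops apart. This is optimal up to the $(\log n)^{o(1)}$ factor. Consequently every graph has, at every scale, a clustering with distance distortion $(\log n)^{1/3+o(1)}$. This improves the $O(\log n)$ bound of Chang, Dani, Hayes and Pettie, and matches the exponent in the lower bound of Chang, Dani and Hayes.
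\end{abstract}

\section{Introduction}
\label{sec:intro}

A clustering of a graph divides its vertices into connected sets. Contracting these sets gives the cluster graph, a coarse map of the original on which a problem can be solved recursively. For problems about distances the map should be drawn to scale: one hop in it should stand for a distance of about $R$. Clusterings of this kind are the basis of the low energy breadth first search of~\cite{CDHP20}. Closely related partitions of minor-free graphs lead to distance oracles and to Steiner point removal~\cite{CCLMST24}.

Two things can spoil the map. A large cluster makes distant vertices look close, and a succession of small clusters makes nearby vertices look distant. We measure these separately. Write $\hop(u,v)$ for the distance between the clusters of $u$ and $v$ in the unweighted cluster graph. As clusters are connected, this is the least number of inter-cluster edges on a path from $u$ to $v$.

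\begin{definition}
\label{def:clustering}
Let $G$ be an undirected graph with positive edge lengths. A $(\sigma,\tau)$ clustering of $G$ at scale $R$ is a partition of its vertices such that:
\begin{itemize}
\item Each cluster induces a connected subgraph of diameter at most $\sigma R$.
\item $\hop(u,v)\le\tau$ whenever $\dist_G(u,v)\le R$.
\end{itemize}
\end{definition}

For a connected unweighted graph the two parameters can be merged into one. A clustering has \emph{distortion} $C$ at scale $R$ if for all vertices $u$ and $v$,
\[
\frac1C\le\frac{1+\dist_G(u,v)/R}{1+\hop(u,v)}\le C .
\]
Chang, Dani, Hayes and Pettie~\cite{CDHP20} showed that the clustering of Miller, Peng and Xu~\cite{MPX13} has distortion $O(\log n)$. Chang, Dani and Hayes~\cite{CDH24} obtained constant distortion for a class of graphs of bounded growth, and proved that general graphs can require distortion $\Omega(\log^{1/3}n)$. This left the exponent for general graphs anywhere between $1/3$ and $1$. We determine it, together with the whole tradeoff between $\sigma$ and $\tau$.

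\begin{theorem}
\label{thm:main}
For every $\delta>0$ there is a constant $C_\delta$ such that the following holds. For every graph with $n\ge2$ vertices and positive edge lengths, every $R>0$ and every $1\le\sigma\le\log_2 n$, there is a $(\sigma,\tau)$ clustering at scale $R$ with
\[
\tau\le C_\delta(\log n)^{\delta}\sqrt{\frac{\log n}{\sigma}} .
\]
\end{theorem}

Graphs of high girth force $\tau=\Omega(\sqrt{(\log n)/\sigma})$ throughout this range (Appendix~\ref{sec:lower}). Balancing the two parameters gives the following.

\begin{corollary}
\label{cor:distortion}
Every connected unweighted graph on $n$ vertices has, at every integer scale $R\ge1$, a clustering with distortion $(\log n)^{1/3+o(1)}$.
\end{corollary}

Section~\ref{sec:overview} outlines the construction and Section~\ref{sec:background} fixes notation. In Section~\ref{sec:analysis} we analyze a random schedule for growing trees. Section~\ref{sec:steps} specifies the individual steps of the growth and proves the theorem. Remaining questions are collected in Section~\ref{sec:conclusion}.

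\section{Overview and Related Works}
\label{sec:overview}

We grow a spanning forest of depth roughly $\tau\sigma R$, and obtain the clusters by cutting it at depths that are multiples of $\Theta(\sigma R)$. Two vertices of the same tree are then $O(\tau)$ hops apart. It remains to provide a cheap passage between any two trees that approach the same short path. For each such pair we reserve \emph{one} short path between them, called a connector. If every vertex is approached by few trees, then every connector interferes with few others. We can then steer the growth so that the two ends of each connector finish few hops apart.

The difficulty is that steering changes which trees reach a vertex. Random start times ensure that few trees arrive together when all of them move at exactly the same speed. Our trees have slightly uncertain speeds, and over a long distance this can cancel the differences between their start times. We therefore draw new random head starts at several nested time scales. The head starts at a fine scale separate the trees that have bunched up at the next coarser scale. The resulting schedule works no matter how the steering is done.

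We use this schedule twice. The outer run grows the trees. Each of its steps contains an inner run, which grows selected branches towards the connectors and has shorter connectors of its own. These are sparse enough to be handled by exponential shifts and the local lemma.

Clustering by exponentially shifted distances is due to Miller, Peng and Xu~\cite{MPX13}. We use it for the innermost steps, along with the tail bound on near ties from~\cite{MPVX15,EN19}. A single level of our schedule is a discrete form of the same technique. Its analysis uses a dichotomy familiar from the spanners of Baswana and Sen~\cite{BS07}: a vertex either sees few clusters or is absorbed by a sampled one. Joining each pair of nearby clusters by one path is also standard for spanners~\cite{EP04}. There the paths may overlap freely, whereas in a partition they compete for vertices.

The scattering partitions of Filtser~\cite{Filtser20} bound the number of clusters that a short shortest path meets. The shortcut partitions of Chang et al.~\cite{CCLMST24} bound hop distances instead, and have constant parameters in graphs excluding a fixed minor. Definition~\ref{def:clustering} places no restriction on the route taken in the cluster graph, and our routes may lead far from the shortest path. High girth is the obstruction both in~\cite{CDH24} and in the lower bound of Chen and Tan~\cite{CT24} for Steiner point removal.

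\section{Background and Notations}
\label{sec:background}

Fix an integer $h\ge4/\delta$. Constants in $O(\cdot)$ may depend on $h$. We assume that $n$ is large in terms of $h$, since singleton clusters suffice for bounded $n$. Set
\[
\Lambda=4\ln n,\qquad L=\lceil\Lambda^{1/h}\rceil,\qquad \mu=\ln^2\Lambda,\qquad a=2^{h+4},\qquad B=a+18 .
\]
Thus $L$ exceeds any fixed power of $\mu$, and $e^{\mu}$ exceeds any fixed power of $\Lambda$.

We first pass to a finely subdivided unweighted graph. Let $w=2nL^{h+2}$. Delete the edges longer than $R$, and replace each remaining edge of length $\ell$ by a path of $\lceil \ell w/(2R)\rceil$ edges. The result has at most $n^4=e^\Lambda$ vertices. Attach a new pendant vertex, called a \emph{root}, to each of them, and call this graph $G^+$. Vertices at distance at most $R$ in $G$ are at distance at most $w/2+n\le w$ in $G^+$.

A partition of $G^+$ into clusters of strong diameter at most $\sigma w/2$ restricts to a partition of $G$ of strong diameter at most $\sigma R$, and hop distances do not increase. Indeed, a simple path between original vertices is a subdivided path of $G$. So it suffices to cluster $G^+$ and to bound $\hop$ between the ends of every root-free path with at most $w$ edges.

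We need two facts from probability. The first extends the key lemma of~\cite{MPX13}.

\begin{fact}[\cite{MPVX15,EN19}]
\label{fact:ties}
Let $d_1,\dots,d_m$ be real numbers and let $X_1,\dots,X_m$ be independent exponential variables of rate $\beta$. For $\gamma>0$ and an integer $s\ge1$, the probability that more than $s$ of the values $d_i-X_i$ are within $\gamma$ of their minimum is at most $(1-e^{-\beta\gamma})^s$.
\end{fact}

\begin{fact}[Local lemma~\cite{EL75}]
\label{fact:lll}
Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $\Delta\ge1$ of the others. If $4p\Delta\le1$, then with positive probability none of them occurs.
\end{fact}

We also use the Chernoff bounds for a sum $X$ of independent indicators: $\Pr[X\ge t]\le2^{-t}$ when $t\ge6\E X$, and $\Pr[X\le\E X/2]\le e^{-\E X/8}$.

\section{Analysis of the Schedule}
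\label{sec:analysis}

An \emph{arena} is an unweighted graph whose vertices are either \emph{free} or \emph{frozen}, with at most $e^\Lambda$ free ones. The frozen vertices are divided into \emph{groups}. The distance between two free vertices is measured along paths of free vertices. The distance $\dist(c,v)$ from a group $c$ to a free vertex $v$ is measured along paths that start in $c$ and are otherwise free. These distances refer to the current state. Frozen vertices stay frozen, so the distance between two free vertices never decreases.

\begin{definition}
\label{def:step}
A step of width $x_0$ with a set $A$ of active groups freezes some vertices. Each of them receives an adjacent parent and joins its parent's group, which must be active. We require:
\begin{itemize}
\item[(S1)] Every free vertex within distance $x_0$ of an active group becomes frozen.
\item[(S2)] From each newly frozen vertex, at most $(1+8/L)x_0$ parent edges lead to a vertex that was frozen before the step.
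\end{itemize}
\end{definition}

By (S2), $\dist(c,v)$ drops by at most $(1+8/L)x_0\le2x_0$ in a step in which $c$ is active. It does not drop in other steps. In this section the steps are arbitrary. They may depend on everything that has happened so far, but not on future random draws.

Algorithm~\ref{alg:run} chooses the active sets. Its parameters are a depth $1\le k\le h$, an integer width $x_0$, a rate $\lambda_1\ge\mu$ and a length $1\le m\le2L$. Put
\[
x_i=L^ix_0,\qquad \lambda_{i+1}=\lambda_iL/B,\qquad N_i=e^{B\lambda_{i+1}} .
\]
Note that $N_i=e^{\lambda_iL}$ for $i\ge1$.

\begin{algo}[ht]
\textsc{Run}$(k,x_0,\lambda_1,m)$: set the \emph{credit} of every group to $0$, and execute $\textsc{Grow}(k,\text{all groups})$ $m$ times.

\medskip
\textsc{Grow}$(i,A)$, a \emph{call of level $i$} with active set $A$:
\begin{enumerate}
\item If $i=0$, perform a step of width $x_0$ with active set $A$, and return.
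\item Every group $c$, active or not, independently draws $\xi_c\in\{0,\dots,L\}$ with $\Pr[\xi_c\ge s]=e^{-\lambda_is}$ for $s=0,\dots,L$, and adds $\xi_cx_{i-1}$ to its credit.
\item Let $\xi'_c=\xi_c$ if the credit of $c$ is at most $2x_k$, and $\xi'_c=0$ otherwise.
\item For $j=1-L,\dots,L$, execute $\textsc{Grow}(i-1,\{c\in A: j\ge1-\xi'_c\})$.
\end{enumerate}
\caption{Growth with Nested Head Starts}
\label{alg:run}
\end{algo}

A run has at most $(2L)^{h+2}=\Lambda^{O(1)}$ calls. Define the \emph{travel} of a group to be $x_0$ times the number of steps in which it is active. A group that is active in a call is active in $L+\xi'_c$ of its subcalls. By induction, its travel in a call of level $i$ is at most $x_i$ plus the credit it gains there. Line 3 ensures that its travel in the first $j$ calls of level $k$ is at most $(j+2)x_k$.

We first show that a group cannot be blocked without someone else making the same progress.

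\begin{lemma}
\label{lem:progress}
Consider consecutive calls of level $i$ whose active sets are nondecreasing. Suppose that $\dist(c,v)\le sx_i$ before these calls, and that $c$ is active in at least $s$ of them. Then $v$ is frozen after them.
\end{lemma}

\begin{proof}
We use induction on $i$. For a single call, the claim is (S1) if $i=0$, and otherwise follows from the claim for its subcalls. For several calls, fix a shortest path from $c$ to $v$ at the start, and follow the last frozen vertex on it. This vertex belongs to $c$ or to a group that was active in an earlier call of the sequence. So its group is active whenever $c$ is. By the single call case, each such call advances it by at least $x_i$, or to $v$.
\end{proof}

Next we bound the credit gained at low levels.

\begin{lemma}
\label{lem:moment}
Let $Y$ be the credit that a group draws in line 2 of a fixed set of calls of levels between $1$ and $i$. If $0\le\theta\le\lambda_i/(2x_{i-1})$, then $\E e^{\theta Y}\le2$.
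\end{lemma}

\begin{proof}
The ratio $\lambda_l/x_{l-1}$ decreases in $l$, so $\theta x_{l-1}\le\lambda_l/2$ for $l\le i$. Also $\lambda_l\ge\mu$. A call of level $l$ therefore contributes a factor of at most $1+\sum_{s\ge1}e^{-\lambda_ls/2}\le1+2e^{-\mu/2}$. There are $\Lambda^{O(1)}$ independent factors.
\end{proof}

Call a run \emph{sparse} if, at its start, every free vertex has at most $N_k$ groups within distance $(6m+a)x_k$.

\begin{lemma}
\label{lem:thin}
In a sparse run the following holds with probability at least $1-e^{-\Lambda^2/5}$. At the start of every step, every free vertex has at most $N_0=e^{B\lambda_1}$ active groups within distance $ax_0$.
\end{lemma}

\begin{proof}
Let $\mathcal C_v$ be the set of groups initially within $(6m+a)x_k$ of $v$. Total travel is at most $3mx_k$, so only groups in $\mathcal C_v$ ever come within $ax_k$ of $v$. Call a group \emph{exceptional} if its final credit exceeds $2x_k$. By Lemma~\ref{lem:moment} with $\theta=\lambda_k/(2x_{k-1})$, this has probability at most $2e^{-\lambda_kL}=2/N_k$, independently for different groups. So except with probability $2^{-\Lambda^2}$,
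\begin{equation}
\label{eq:exc}
\mathcal C_v\text{ contains fewer than $\Lambda^2$ exceptional groups.}
\end{equation}

We show by downward induction on $i$ that, at the start of each call of level $i$, each free vertex has at most $N_i$ active groups within distance $ax_i$. This holds for $i=k$.

Fix a call of level $i\ge1$, an index $j$ of one of its subcalls, and a vertex $v$. Condition on a history up to the start of the call in which $v$ is free and the bound holds. Write $u=x_{i-1}$. Let $\mathcal A\subseteq\mathcal C_v$ be the set of active groups $c$ with $d_c:=\dist(c,v)\le ax_i$. The call has $(2L)^i$ steps, so distances drop by at most $2^{i+1}x_i\le ax_i/2$ during it. Hence active groups outside $\mathcal A$ stay farther than $au$ from $v$.

For $c\in\mathcal A$ put $s_c=\lceil d_c/u\rceil-j+1$. If $c$ is active in subcall $j$, then it was active in exactly $j-1+\xi'_c$ earlier subcalls. By Lemma~\ref{lem:progress},
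\begin{equation}
\label{eq:absorb}
\text{if $\xi'_c\ge s_c$ for some $c\in\mathcal A$, then $v$ is frozen before subcall $j$.}
\end{equation}
We may thus assume that all $s_c\ge1$.

Let $Y_c$ be the credit that $c$ draws in all lower calls inside the current one. It is independent of $\xi_c$, and $\E e^{2\lambda_iY_c/u}\le2$. For $i=1$ this is because $Y_c=0$. For $i>1$ it follows from Lemma~\ref{lem:moment}, since $\lambda_{i-1}/(2x_{i-2})=B\lambda_i/(2u)$.

Suppose that $c$ is not exceptional, is active in subcall $j$, and is within $au$ of $v$ at its start. Since $j-1+\xi_c\le2L$,
\[
d_c-au\le(1+8/L)\bigl((j-1+\xi_c)u+Y_c\bigr)\le(j-1+\xi_c+16)u+2Y_c .
\]
So the event $F_c=\{\xi_c+2Y_c/u\ge s_c-a-17\}$ occurs. These events are independent. As $\Pr[\xi_c\ge t]\le e^{-\lambda_it}$ for every real $t$, we have
\[
\Pr[F_c]\le2e^{(a+17)\lambda_i}e^{-\lambda_is_c}.
\]
Let $p=\sum_{c\in\mathcal A}\Pr[\xi_c\ge s_c]$. There are two cases.
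\begin{enumerate}
\item $p\ge2\Lambda^2$. Except with probability $e^{-\Lambda^2/4}$, at least $\Lambda^2$ groups have $\xi_c\ge s_c$. If \eqref{eq:exc} also holds, one of them has $\xi'_c=\xi_c$, and $v$ is frozen by \eqref{eq:absorb}.
\item $p<2\Lambda^2$. The groups with $s_c\le L$ contribute exactly $p$ to $\sum_ce^{-\lambda_is_c}$, and the others contribute at most $N_ie^{-\lambda_iL}=1$. Except with probability $2^{-\Lambda^2}$, at most $12(2\Lambda^2+1)e^{(a+17)\lambda_i}$ of the events $F_c$ occur. Adding the exceptional groups allowed by \eqref{eq:exc}, the count is at most $e^{(a+18)\lambda_i}=N_{i-1}$.
\end{enumerate}
A union bound over $e^\Lambda$ vertices and $\Lambda^{O(1)}$ calls, which includes the failures of \eqref{eq:exc}, completes the proof.
\end{proof}

\section{Implementation of the Steps}
\label{sec:steps}

Fix $1\le k\le h$, to be chosen at the end, and put
\[
k'=h+1-k,\qquad \mu'=\mu(L/B)^{k'-1},\qquad b=w/L,\qquad w_0=b/L^{k'},\qquad b_0=w_0/L .
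\]
The last three are integers. The \emph{outer run} is $\textsc{Run}(k,w,\mu',1)$ on $G^+$. Initially only the roots are frozen, each forming a group. We call these groups \emph{trees}, and the steps of this run \emph{coarse}. The run is sparse, since its value of $N_k$ is $\exp(\mu L^h/B^{h-1})\ge e^\Lambda$. By Lemma~\ref{lem:progress} it ends with a spanning forest.

Each coarse step contains an \emph{inner run} $\textsc{Run}(k',w_0,\mu,L+1)$ on a smaller arena. We call its groups \emph{branches} and its steps \emph{fine}. We say \emph{free distance} for distances in the outer arena, and \emph{inner distance} for those in the current inner arena.

\subsection{Connectors}

Certain paths are \emph{watched}. The coarse watched paths are all root-free paths with at most $w$ edges. Fine watched paths are created along the way. They have at most $w_0$ vertices and are free when created. If an end of a watched path is free, the maximal free subpath containing that end is an \emph{open piece}.

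The following rule is applied at the start of every step. In a coarse step it applies to trees and coarse watched paths, with $x=w$. In a fine step it applies to branches and fine watched paths, with $x=w_0$. The \emph{contenders} for an open piece $I$ are:
\begin{itemize}
\item the active groups within distance $2x$ of $I$ in the arena of the step;
\item the group that froze the vertex next to $I$ on the watched path, if there is such a vertex.
\end{itemize}
The latter group may be inactive, and may be a branch of an earlier inner run. For every two contenders for $I$ that do not yet have a connector, we create one. It leads from the first group to $I$, along $I$, and on to the second group, with loops in its interior erased. Its interior is a free path with at most $5x$ vertices, all within free distance $2x$ of $I$. \emph{Each pair of groups gets at most one connector in the entire construction.}

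The interior of a coarse connector is split into at most $5L^{k'+1}$ paths with at most $w_0$ vertices. These are the fine watched paths. The interior of a fine connector is split into at most $5L$ paths with at most $b_0$ vertices, called \emph{fragments}. Fragments will later be replaced by smaller ones. A \emph{pending path} is an open piece of a fine watched path, or a current fragment.

\subsection{Coarse and Fine Steps}

The two kinds of step are given in Algorithms~\ref{alg:coarse} and~\ref{alg:fine}.

\begin{algo}[ht]
\begin{enumerate}
\item Create the coarse connectors. Let $S$ be the union of the active trees. Let the \emph{height} $t(z)$ of a free vertex be its free distance from $S$ at this moment.
\item For each pending path within free distance $2w$ of $S$, take a shortest path to it from $S$, with first edge $sf$. Create a \emph{seed}: a frozen copy of $s$ adjacent only to $f$. Let $D(z)$ be the distance from the seeds to $z$ through free vertices.
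\item Let $H=\{z\text{ free}: D(z)\le t(z)+b<\infty\}$. Perform the inner run on the arena induced by $H$ and the seeds, each seed starting a branch. As a parent or as an end of a connector, a seed stands for its original $s$.
\item Freeze the remaining free vertices with $t(z)\le w$ in order of height. The parent of $z$ is its predecessor on a path that realized $t(z)$.
\end{enumerate}
\caption{Coarse Step}
\label{alg:coarse}
\end{algo}

\begin{algo}[ht]
All distances are inner distances.
\begin{enumerate}
\item Create the fine connectors. Let $S'$ be the union of the active branches.
\item Place a source with shift $0$ at every free neighbor of $S'$. For each fragment $Q$ within distance $2w_0$ of $S'$, place a further source at the first free vertex of a shortest path from $S'$ to $Q$. Give it a shift $\delta_Q\in[b_0,2b_0]$.
\item The \emph{score} at $z$ of a source at $f$ is $1+\dist(f,z)$ minus its shift. Freeze every $z$ whose least score is at most $w_0$, and put it in the \emph{cell} of the minimizing source, breaking ties by a fixed order. The shifts in line 2 are chosen to minimize the largest number of cells that meet one fragment.
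\item Give each cell a shortest path tree from its source, and give the source vertex a parent in $S'$.
\item Replace each fragment $Q$ that lost a vertex as follows. Traverse $Q$, and on entering a cell skip to the last vertex of $Q$ in that cell. The maximal free subpaths traversed are the new fragments, the \emph{children} of $Q$.
\end{enumerate}
\caption{Fine Step}
\label{alg:fine}
\end{algo}

\begin{lemma}
\label{lem:legal}
Both kinds of step satisfy Definition~\ref{def:step}. Every vertex frozen by an inner run has height at most $w+6b$.
\end{lemma}

\begin{proof}
Consider a fine step. As in~\cite{MPX13}, moving from $z$ along a shortest path towards its source lowers that source's score by one per edge, and lowers no score faster. So the path stays in the cell, and line 4 is well defined. The sources with shift $0$ give (S1). A frozen vertex is at most $w_0+2b_0=(1+2/L)w_0$ parent edges from $S'$, which gives (S2).

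Now consider a coarse step. Along a shortest path from $z\in H$ back to the seeds, $D$ drops by one per edge and $t$ drops by at most one. So the path stays in $H$, and $D(z)$ is the initial inner distance of $z$ from the seeds. The top calls of the inner run have $x_{k'}=b$. By Lemma~\ref{lem:progress}, $z$ is frozen within $\lceil D(z)/b\rceil$ top calls, if there are that many. In particular the inner run freezes every vertex of $H$ of height at most $w$.

Let $\ell(z)\ge t(z)$ be the number of parent edges from $z$ to $S$. If $z$ is frozen in the $j$th top call, then $j\le\min\{L+1,\,t(z)/b+2\}$. The bound on travel gives
\[
\ell(z)\le(1+2/L)(j+2)b\le(j+5)b\le\min\{w+6b,\;t(z)+7b\}.
\]
The inequality $\ell(z)\le t(z)+7b$ passes from parent to child in line 4. So (S2) holds, and line 4 ensures (S1).
\end{proof}

The set $H$ is large enough to contain everything that concerns the pending paths.

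\begin{lemma}
\label{lem:inside}
At the start of a fine step, a pending path within inner distance $2w_0$ of a current branch lies in $H$. If it is an open piece, then all vertices within free distance $12w_0$ of it lie in $H$ too. Line 4 of a coarse step freezes no vertex of a pending path.
\end{lemma}

\begin{proof}
Suppose a pending path receives a seed, and let $t_0$ be its least height. A vertex $y$ within free distance $12w_0$ of it has $D(y)\le t_0+13w_0$ and $t(y)\ge t_0-12w_0$. As $25w_0\le b$, we get $y\in H$.

A vertex within inner distance $2w_0$ of a branch has height at most $w+6b+2w_0\le2w$. So if the path in the statement is part of a path that was pending in line 2 of the coarse step, that path received a seed, and both claims follow. This covers all open pieces. The only other pending paths come from fine connectors created during this inner run. At least one of the two contenders of such a connector is active and near the open piece, so that piece, and hence the whole interior, lies in $H$.

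Finally, the vertices frozen in line 4 have height at most $w$ and are outside $H$. By the above, no pending path contains such a vertex.
\end{proof}

In particular, the vertex next to a fine open piece was always frozen by a branch, as the definition of contenders requires.

\subsection{Bounding the Interference}

Consider the successive open pieces at one end of a watched path, or a sequence of fragments each of which is a child of the previous one. We call either a \emph{lineage}. A step \emph{cuts} the lineage if it freezes a vertex of its current member. We count coarse steps for coarse watched paths, and fine steps otherwise.

\begin{lemma}
\label{lem:cuts}
A lineage is cut by at most $p^*=2^{h+2}$ steps.
\end{lemma}

\begin{proof}
Form the recursion tree of the outer run. For a fine lineage, continue it below each coarse step with the calls of the inner run. The tree has height at most $k+k'+1=h+2$, and the children of each node are consecutive calls with nondecreasing active sets. It suffices to show that at most two children of a node contain cuts.

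Take the first child that does. If the lineage has a member left after this child, that member is next to a vertex frozen by the latest cut. All of it is then within distance $w$ of a group active in that child, and within $w_0$ for a fine lineage. When the child is an inner call, the member lies in $H$ by Lemma~\ref{lem:inside}. By Lemma~\ref{lem:progress}, the next child, if there is one, freezes all of it.
\end{proof}

Say that a group \emph{visits} $v$ if, at the start of some step of width $x$ in which the group is active, $v$ is free and within distance $ax$ of it in the arena of that step.

\begin{lemma}
\label{lem:visit}
Suppose a connector is created for an open piece $I$ in a step of width $x$, and $v$ is then within free distance $12x$ of $I$. Then both groups of the connector visit $v$, in this step or earlier.
\end{lemma}

\begin{proof}
A contender of the first kind reaches $v$ by way of $I$ along a walk of length at most $2x+x+12x\le ax$. For the other contender, go back to the step in which it froze the vertex next to $I$. It was then active and within $2x$ of an open piece containing $I$, and the path from $I$ to $v$ was free. So the same bound applies. For fine steps these walks lie in the inner arena by Lemma~\ref{lem:inside}.
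\end{proof}

Put $K=e^{(2B+3)\mu}$, $\kappa=3\ln K$ and $W=\lceil\kappa\rceil\lceil16\kappa\rceil=O(\mu^2)$.

\begin{lemma}
\label{lem:good}
With positive probability, no fragment meets more than $W$ cells in any fine step.
\end{lemma}

\begin{proof}
There are $\Lambda^{O(1)}$ runs. So with positive probability every run that is sparse satisfies the conclusion of Lemma~\ref{lem:thin}. Assume this. Summing over the steps of the outer run, each vertex is visited by at most $V_1=e^{(B+1)\mu'}$ trees.

We show by induction over time that every inner run is sparse and that every fine step satisfies the claim. The induction hypothesis has two consequences. First, summing over all fine steps up to the present one, each vertex has been visited by at most $V_0=e^{(B+1)\mu}$ branches. Second, each fragment has had at most $W+1$ children. By Lemma~\ref{lem:cuts}, the number of fragments descending from one fine connector is then at most
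\begin{equation}
\label{eq:fragments}
5L(W+2)^{p^*}\le L^2 .
\end{equation}

\emph{Each inner run is sparse.} Since $(6(L+1)+a)b\le7w$, it suffices to count the seeds within distance $7w$ of a free vertex $v$. The pending path of such a seed is within free distance $9w$ of $v$. It is either an open piece of a fine watched path $P$, or descends from a connector created for an open piece of such a path $P$. In both cases $P$ was within free distance $10w$ of $v$ when it was created. So $P$ is part of a coarse connector whose open piece was within $12w$ of $v$. By Lemma~\ref{lem:visit} there are at most $V_1^2$ such connectors.

By the same lemma, both branches of a connector created for $P$ visit a common end of $P$. So $P$ accounts for at most $2V_0^2$ fine connectors. The number of seeds in question is at most
\[
V_1^2\cdot5L^{k'+1}\cdot(2+2V_0^2L^2)=e^{O(\mu')}\le e^{\mu'L},
\]
and $e^{\mu'L}$ is the value of $N_{k'}$ for the inner run.

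\emph{Each fine step satisfies the claim.} By Lemma~\ref{lem:visit} and \eqref{eq:fragments}, at most $V_0^2L^2\le K$ fragments lie within free distance $6w_0$ of any free vertex. Only fragments within inner distance $2w_0$ of $S'$ can meet a cell, and we consider only these. They lie in $H$. For such a fragment $Q$, let $\mathcal N(Q)$ be the set of fragment sources within inner distance $3w_0$ of $Q$. It includes the source of $Q$. Each $\mathcal N(Q)$ has at most $K$ elements, and each source lies in at most $K$ of these sets.

Try the shifts $\delta_Q=b_0+X_Q$, with independent exponential variables $X_Q$ of rate $\beta=\kappa/b_0$. Call $Q$ \emph{bad} if $X_Q>b_0$, or if more than $W$ sources minimize the score among $\mathcal N(Q)$ somewhere on $Q$. The first event has probability $e^{-\kappa}$. For the second, divide $Q$ into at most $\lceil\kappa\rceil$ subpaths of length at most $1/\beta$. A source that is minimal somewhere on a subpath is within $2/\beta$ of the minimum at its first vertex. By Fact~\ref{fact:ties}, the second event has probability at most
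\[
\lceil\kappa\rceil(1-e^{-2})^{16\kappa}\le e^{-\kappa}.
\]
So $Q$ is bad with probability at most $2K^{-3}$, and this event shares variables with at most $K^2$ others. By Fact~\ref{fact:lll} there are shifts, all in $[b_0,2b_0]$, for which no fragment is bad.

Fix these shifts and let $z\in Q$. As $Q$ has length less than $b_0$, its own source has score less than $\dist(S',z)$ at $z$, and beats every source with shift $0$. The overall minimizer at $z$ is therefore a fragment source within distance $\dist(S',z)+2b_0\le3w_0$ of $z$. It belongs to $\mathcal N(Q)$, so $Q$ meets at most $W$ cells. The shifts chosen by Algorithm~\ref{alg:fine} do at least as well.
\end{proof}

\subsection{Counting Hops}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an outcome as in Lemma~\ref{lem:good}. Let $q=\lceil\sigma w/4\rceil$, and delete from the forest the parent edge of every vertex whose depth is a positive multiple of $q$. The remaining subtrees are our clusters. Each has height less than $\sigma w/4$, and hence strong diameter at most $\sigma w/2$.

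A vertex is at most $\ell/q+1$ hops from its ancestor $\ell$ levels up. All vertices of a branch are at most $2w$ levels below the original of its seed, so any two of them are $O(1)$ hops apart. The same holds for a cell, which lies in a single branch. Trees have depth at most $2w(2L)^k$, so two vertices of a tree are $O(L^k/\sigma+1)$ hops apart.

\emph{Fine connectors.} By line 5 of Algorithm~\ref{alg:fine}, the ends of a fragment are joined by a route made of its children, at most $W$ moves inside cells, and at most $2W$ edges. Every fragment is eventually cut by a fine step. Summing over all descendants, the ends of a fine connector are $O(WL(W+2)^{p^*})=O(L^2)$ hops apart.

\emph{Watched paths.} Consider a watched path of either kind, with ends $e$ and $e'$. In each step that cuts the open piece at $e$, record the newly frozen vertex of the piece that is nearest to $e$ along the path. This gives vertices $y_1,\dots,y_p=e$, with $p\le p^*$ by Lemma~\ref{lem:cuts}. Define $y'_1,\dots,y'_{p'}=e'$ in the same way.

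In the step that freezes $y_{j+1}$, the vertex $y_j$ is next to the open piece, and the group that takes $y_{j+1}$ is a contender for this piece by (S2). So the groups of $y_j$ and $y_{j+1}$ are equal or have a connector. The same is true of $y_1$ and $y'_1$, which are frozen in the same step, when the whole path is a single open piece. Hence $e$ and $e'$ are joined by at most $2p^*$ moves inside groups and at most $2p^*$ connectors.

It follows that the ends of a fine watched path are $O(L^2)$ hops apart. A coarse connector consists of at most $5L^{k'+1}$ such paths and the edges joining them, so its ends are $O(L^{k'+3})$ hops apart. For the ends of a coarse watched path we obtain
\[
\hop(e,e')=O\bigl(L^k/\sigma+L^{h+4-k}\bigr).
\]

Let $k$ be the least integer with $L^k\ge\sqrt{\sigma L^h}$. Since $1\le\sigma\le L^h$, we have $1\le k\le h$. Both terms are then at most $L^4\sqrt{L^h/\sigma}=O(\Lambda^{4/h}\sqrt{\Lambda/\sigma})$. As $4/h\le\delta$, the reduction in Section~\ref{sec:background} completes the proof.
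\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distortion}]
In a $(\sigma,\tau)$ clustering of an unweighted graph at an integer scale $R$,
\[
\hop(u,v)\le\tau\lceil\dist_G(u,v)/R\rceil
\quad\text{and}\quad
\dist_G(u,v)\le(\hop(u,v)+1)\sigma R+\hop(u,v).
\]
So the distortion is at most $1+\max\{\sigma,\tau\}$. Taking $\sigma=(\log_2n)^{1/3}$ gives distortion $O_\delta((\log n)^{1/3+\delta})$ for every $\delta>0$.
\end{proof}

\section{Conclusion / Remarks}
\label{sec:conclusion}

The optimal tradeoff for clusterings of general graphs is $\sigma\tau^2=(\log n)^{1+o(1)}$, and the optimal distortion is $(\log n)^{1/3+o(1)}$. Up to lower order factors, graphs of high girth are the hardest to draw to scale.

Our proof does not remove the $(\log n)^{o(1)}$ factor. The bound \eqref{eq:fragments} is doubly exponential in the number of levels, so a bound of $O(\log^{1/3}n)$ would need another way of handling the paths that wait at the boundary of an inactive tree. The construction is also centralized. Whether the same distortion can be reached by a distributed algorithm with low energy remains open.

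\begin{thebibliography}{99}
\bibitem{BS07} S. Baswana and S. Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Structures \& Algorithms}, 2007.
\bibitem{CCLMST24} H.-C. Chang, J. Conroy, H. Le, L. Milenkovi\'c, S. Solomon, and C. Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. In \emph{SODA}, 2024.
\bibitem{CDH24} Y.-J. Chang, V. Dani, and T. P. Hayes. Low-distortion clustering in bounded growth graphs. arXiv preprint, 2024.
\bibitem{CDHP20} Y.-J. Chang, V. Dani, T. P. Hayes, and S. Pettie. The energy complexity of BFS in radio networks. In \emph{PODC}, 2020.
\bibitem{CT24} Y. Chen and Z. Tan. An $\tilde\Omega(\sqrt{\log|T|})$ lower bound for Steiner point removal. In \emph{SODA}, 2024.
\bibitem{EN19} M. Elkin and O. Neiman. Efficient algorithms for constructing very sparse spanners and emulators. \emph{ACM Transactions on Algorithms}, 2019.
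\bibitem{EP04} M. Elkin and D. Peleg. $(1+\epsilon,\beta)$-spanner constructions for general graphs. \emph{SIAM Journal on Computing}, 2004.
\bibitem{EL75} P. Erd\H{o}s and L. Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, 1975.
\bibitem{ES63} P. Erd\H{o}s and H. Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Univ. Halle}, 1963.
\bibitem{Filtser20} A. Filtser. Scattering and sparse partitions, and their applications. In \emph{ICALP}, 2020.
\bibitem{MPVX15} G. L. Miller, R. Peng, A. Vladu, and S. C. Xu. Improved parallel algorithms for spanners and hopsets. In \emph{SPAA}, 2015.
\bibitem{MPX13} G. L. Miller, R. Peng, and S. C. Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.
\end{thebibliography}

\appendix
\section{Proof of the Lower Bound}
\label{sec:lower}

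For completeness we give the girth argument for all $\sigma$. The balanced case is the lower bound of~\cite{CDH24}.

\begin{lemma}
For large $n$ and $1\le\sigma\le\log_2n$, there are an unweighted graph with at most $n$ vertices and an integer $R\ge1$ such that every $(\sigma,\tau)$ clustering at scale $R$ has $\tau=\Omega(\sqrt{(\log n)/\sigma})$.
\end{lemma}

\begin{proof}
There is a $4$-regular graph with at most $n$ vertices and girth $g=\Omega(\log n)$~\cite{ES63}. If $g<4\sigma$ we only need $\tau\ge1$, which a path on $n$ vertices forces at scale $1$. Otherwise let $R=\lfloor\frac12\sqrt{g/\sigma}\rfloor\ge1$, so that $3\sigma R^2<g$.

Since $2\sigma R+1<g$, every cluster induces a tree. So at least half of the edges join different clusters. Each edge of a uniformly random non-backtracking walk of length $R$ is uniformly distributed. Hence some path $P$ of length $R$ has at least $R/2$ inter-cluster edges.

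Suppose its ends are $s<R/2$ hops apart, so that $s+1\le R$. Then they are also joined by a path of length at most $(s+1)\sigma R+s$ with at most $s$ inter-cluster edges. This path differs from $P$, so the two contain a cycle of length at most $3\sigma R^2<g$, a contradiction. Thus $\tau\ge R/2$.
\end{proof}

\end{document}
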